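\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pm}{\mathcal P}

\begin{document}
\title{Elliptic instability for $n^{th}$-gradient fluids\\ with nonlinear constitutive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact Craik-Criminale waves of any amplitude and profile are constructed for gradient fluids of any order with a convex isotropic energy. For every such fluid and every eccentricity $\gamma$, inviscid elliptical flow in a frame rotating at rate $\Omega$ is linearly stable to these waves precisely when $1-\sqrt{4-3\gamma^2}\le2(1+\Omega)\le1-\gamma$. Outside this interval it is nonlinearly unstable at every viscosity. Above the interval, the maximum growth rate for quadratic energies is found in closed form. Non-quadratic energies can saturate the instability, make it faster than the strain, or allow viscosity to cause it.
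\end{abstract}

\section{Introduction}

Planar flows with elliptical streamlines are generally unstable to three-dimensional disturbances \cite{Pier,Bayly,Wal,Kers}. For a Newtonian fluid, a plane wave riding on a linear flow is an exact solution of the equations of motion, as shown by Craik and Criminale \cite{CC}. These CC solutions reduce the instability to a Floquet problem. Craik \cite{Craik} included the Coriolis force and found a stable range of anticyclonic rotation rates. See Leblanc and Cambon \cite{LC} for the special role of waves directed along the rotation axis. Lesur and Papaloizou \cite{LP} computed the stable range for vortices in accretion discs. They matched its two ends to conditions on the frequency of the axial waves, while stability between the ends rested on numerical evidence.

The energy of an $n^{th}$-gradient fluid contains a function $W$ of the strain rate and its first $n-1$ gradients. Fabijonas and Holm \cite{FH} gave the Euler-Poincar\'e (EP) formulation of these fluids. They then studied elliptic instability for \emph{quadratic} $W$ with $n\le2$, as they did for several turbulence closures in \cite{FH03,FH04,FH05}. They obtained the stable band and the growth rate for small eccentricity $\gamma$, and treated finite $\gamma$ numerically. They left other nonlinear stresses for future study. We know of no later treatment of non-quadratic $W$, for which a sinusoidal wave is in general no longer an exact solution.

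The present paper treats every order $n$, every eccentricity $0<\gamma<1$, and every smooth isotropic energy that is convex, uniformly so in its highest argument. Let $\Pi=2(1+\Omega)$ be the total vorticity of the base flow. The results are as follows.
\begin{enumerate}
\item CC waves of any amplitude and periodic profile exist for all time (Theorem 1).
\item The inviscid flow is linearly stable to all these waves if and only if
\begin{equation}\label{window}
\Pi_-\le\Pi\le1-\gamma,\qquad \Pi_-=1-\sqrt{4-3\gamma^2}.
\end{equation}
This interval does not depend on $W$ or on $n$. Outside it the flow is nonlinearly unstable, whatever the viscosity (Theorems 2 and 5).
\item For quadratic $W$, the supremum of the inviscid growth rates is $\sqrt{\gamma^2-(1-\Pi)^2}$ for $1-\gamma\le\Pi\le1$, and the strain rate $\gamma$ for $\Pi\ge1$. Non-quadratic energies can exceed $\gamma$ (Theorem 3).
\item If $W$ grows like a power $p>2$ of the strain rate, no inviscid wave can keep growing exponentially. Axial waves stay bounded, and stable steady waves of finite amplitude appear (Theorem 4).
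\item Viscosity is stabilizing for quadratic $W$. For other energies it can destabilize the flow inside (\ref{window}) (Theorem 5).
\end{enumerate}
Two classical ideas are used in the linear theory. One is the comparison of periodic Hamiltonian systems that underlies Krein's stability zones \cite{YS}. The other is Ince's method for excluding the coexistence of periodic solutions \cite{MW}. The link between Newtonian elliptic instability and Ince's equation is due to Waleffe \cite{Wal}.

\paragraph{Outline.} Section 2 specifies the equations and the class of energies. Section 3 constructs the CC solutions. Section 4 treats elliptic instability, first without viscosity and then with it. Section 5 states the conclusions and their limits.

\section{EP formulation of nonlinear gradient fluids}

\paragraph{The motion equation.}
Let $e=\frac12(\nabla u+\nabla u^T)$ and $W=W(X_1,\dots,X_n)$, where $X_j=\nabla^{j-1}e$ and $n\ge1$. The stress and the momentum are
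\[
\boldsymbol\sigma=\sum_{j=1}^n(-\dv)^{j-1}\frac{\partial W}{\partial X_j},\qquad v=u-\dv\boldsymbol\sigma .
\]
With all gradient terms collected in $P$, the motion equation of \cite{FH} reads
\begin{equation}\label{motion}
\partial_tv+(\curl v+2\Omega e_3)\times u+\nabla P=\nu\Delta u,\qquad \dv u=0 .
\end{equation}
On $\mathbb R^3$ it is equivalent to the equation for the total vorticity $\Sigma=\curl v+2\Omega e_3$,
\begin{equation}\label{vort}
\partial_t\Sigma+u\cdot\nabla\Sigma-\Sigma\cdot\nabla u=\nu\Delta\curl u .
\end{equation}

\paragraph{The class of energies.}
We call a smooth $W$ \emph{admissible} if it is invariant under the orthogonal group $O(3)$ and if, for some $c>0$ and all $X,\dot X$,
\begin{equation}\label{convex}
D^2W(X)[\dot X,\dot X]\ge c\,|\dot X_n|^2 .
\end{equation}
No upper bound on its growth is imposed. Every energy below is admissible.

The \emph{quadratic} energies are $W=\sum_j\alpha_j|\nabla^{j-1}e|^2$ with $\alpha_j\ge0$ and $\alpha_n>0$. They give $v=u+\sum_j\alpha_j(-\Delta)^ju$, which for $n\le2$ is the relation used in \cite{FH}. Adding a term such as $|e|^4$ preserves admissibility.

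Another family, with $n=1$, is $W=\tr g(e)$ for a smooth scalar function $g$ with $g''\ge c$. In an eigenbasis of $e$, with eigenvalues $\lambda_i$, the Daleckii-Krein formula \cite{Bhatia} gives
\begin{equation}\label{DK}
D^2W[\dot e,\dot e]=\sum_{i,j}\frac{g'(\lambda_i)-g'(\lambda_j)}{\lambda_i-\lambda_j}\,\dot e_{ij}^2 ,
\end{equation}
where the quotient means $g''(\lambda_i)$ if $\lambda_i=\lambda_j$. Thus (\ref{convex}) holds.

\section{CC class of solutions for nonlinear gradient fluids}

Let $u_0=S(t)x$ be a linear solution of (\ref{motion}), smooth for all $t$. Thus $\tr S=0$, and $\boldsymbol\Pi=\curl u_0+2\Omega e_3$ satisfies $\dot{\boldsymbol\Pi}=S\boldsymbol\Pi$. Let $E$ be the symmetric part of $S$. We seek solutions
\begin{equation}\label{ansatz}
u=Sx+U(\psi,t),\qquad\psi=k(t)\cdot x,\qquad\dot k=-S^Tk,\qquad k\cdot U=0,
\end{equation}
with $k\ne0$ and with $U$ of period $2\pi$ and mean zero in $\psi$. We write $H^s_k$ for the Sobolev space of such profiles, $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, and $\partial$ or a prime for $\partial/\partial\psi$.

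\paragraph{Reduction to one space variable.}
Put $a\odot k=\frac12(a\otimes k+k\otimes a)$. For $\xi_1,\dots,\xi_n\in k^\perp$, let $w(\xi)$ be the function
\[
W\big(E+\xi_1\odot k,\ (\xi_2\odot k)\otimes k,\ \dots,\ (\xi_n\odot k)\otimes k^{\otimes(n-1)}\big)
\]
minus its affine Taylor polynomial at $\xi=0$. Then $w\ge0=w(0)$ and
\begin{equation}\label{wconv}
D^2w[\dot\xi,\dot\xi]\ge\tfrac12c|k|^{2n}|\dot\xi_n|^2 .
\end{equation}
Write $w_j=\partial w/\partial\xi_j$, and $w_{ij}$ for the second derivatives. For the flow (\ref{ansatz}), the part of $v-Sx$ orthogonal to $k$ is
\begin{equation}\label{Phi}
V=\Phi(U):=U+\sum_{j=1}^n(-\partial)^jw_j(\xi),\qquad\xi=(U',\dots,\partial^nU).
\end{equation}
The part along $k$ is a gradient. Hence $\Sigma=\boldsymbol\Pi+Z'$, where $Z=k\times V$. Since $k\cdot U=k\cdot Z=0$, we have
\[
(\partial_t+u\cdot\nabla)\psi=0,\qquad\Sigma\cdot\nabla u=S\Sigma+(\boldsymbol\Pi\cdot k)U' .
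\]
After one integration in $\psi$, equation (\ref{vort}) becomes exactly
\begin{equation}\label{Z}
\partial_tZ=SZ+(\boldsymbol\Pi\cdot k)\,U+\nu|k|^2\,k\times U'' .
\end{equation}
The only remaining nonlinearity is the relation (\ref{Phi}), which couples the harmonics of the wave.

\paragraph{Inversion of the momentum relation.}
We show that $\Phi:H^{2n}_k\to H^0_k$ is a smooth diffeomorphism. It is smooth because composition with a smooth function is a smooth operation on $H^n$ of the circle. Convexity gives
\[
(\Phi(U)-\Phi(\tilde U),U-\tilde U)\ge\|U-\tilde U\|^2,
\]
so $\Phi$ is injective.

Drop the condition of mean zero for a moment. The derivative of $\Phi$ is $(-1)^nw_{nn}(\xi)\partial^{2n}$ plus a compact operator, and $w_{nn}$ is positive definite. It is therefore Fredholm of index zero. Its quadratic form dominates the square of the $L^2$ norm, so it is invertible. It also preserves means. Thus $\Phi$ is a local diffeomorphism, and its range is open.

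Next, multiply (\ref{Phi}) by $-U''$ and integrate:
\[
-(V,U'')=\|U'\|^2+\int D^2w[\xi',\xi']\,d\psi\ge\tfrac12c|k|^{2n}\|\partial^{n+1}U\|^2 .
\]
Since $\|U''\|\le\|\partial^{n+1}U\|$, this gives
\begin{equation}\label{apriori}
\|U\|_{H^{n+1}}\le C\|V\| .
\end{equation}
Let $V$ range over a bounded set, so that $\xi$ is bounded in $H^1$. Suppose that $\xi$ is bounded in $H^s$, where $1\le s<n$. Then so is every $w_j(\xi)$. Solving (\ref{Phi}) for $\partial^nw_n$ bounds $w_n(\xi)$ in $H^{s+1}$. The components $\xi_j$ with $j<n$ are bounded in $H^{s+1}$ because $\xi_j'=\xi_{j+1}$. By (\ref{wconv}), $\xi_n$ is a smooth function of $(\xi_1,\dots,\xi_{n-1},w_n)$, so it too is bounded in $H^{s+1}$. By induction, $U$ is bounded in $H^{2n}$.

Now suppose that $\Phi(U_i)$ converges weakly to $V$. A subsequence of $U_i$ converges, weakly in $H^{2n}$ and strongly in $C^n$, to some $U$. Passing to the limit in (\ref{Phi}) gives $\Phi(U)=V$. The range is therefore closed as well as open, and $\Phi$ is onto. Its inverse depends smoothly on $t$ by the implicit function theorem.

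\paragraph{Global existence.}
Let $\dot F=SF$ with $F(0)=I$. The matrix $F(t)$ maps $k(0)^\perp$ onto $k(t)^\perp$. With $Z=FY$, equation (\ref{Z}) becomes
\begin{equation}\label{Y}
\dot Y=F^{-1}\big[(\boldsymbol\Pi\cdot k)U+\nu|k|^2k\times U''\big].
\end{equation}
This is a smooth ordinary differential equation on the Hilbert space $H^0_{k(0)}$. By (\ref{apriori}) its right side is bounded by $C\|Y\|$ on bounded time intervals, so its solutions are global. The flow and $\Phi^{-1}$ are smooth and commute with translations in $\psi$. Differentiating with respect to the translation, as in Ebin and Marsden \cite{EM}, shows that smooth profiles remain smooth. We have proved the following.

\begin{theorem}
For every admissible $W$, every $\nu\ge0$ and every initial profile in $H^{2n}_{k(0)}$, equation (\ref{motion}) has a unique solution of the form (\ref{ansatz}) with $U$ continuous in time with values in $H^{2n}$. It exists for all $t\in\mathbb R$. It is a classical solution if the initial profile is smooth, and a distributional one in general.
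\end{theorem}

\section{Elliptic instability for nonlinear gradient fluids}

We now take the elliptical flow
\[
S=\begin{pmatrix}JQ&0\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=\diag(1+\gamma,1-\gamma),\qquad0<\gamma<1 .
\]
Then $\boldsymbol\Pi=\Pi e_3$ with $\Pi=2(1+\Omega)$. Put $\omega=\sqrt{1-\gamma^2}$ and $T=\pi/\omega$. The axial wave number $k_3$ is constant, and the horizontal part of $k$ satisfies $k_h(t+T)=-k_h(t)$. A wave is \emph{axial} if $k_h=0$.

\paragraph{The Floquet problem.}
Invariance of $W$ under $x\mapsto-x$ gives $w_{ij}(0)=0$ when $i+j$ is odd. The linearization of $\Phi$ at zero therefore sends $a\sin\psi$ to $b\sin\psi$, and likewise for cosines, where $b=\Upsilon(k)a$ and $\Upsilon(k)$ is a real symmetric operator on $k^\perp$. The $l$th harmonic is governed by $\Upsilon(lk)$. By (\ref{wconv}) and the definition of $w$,
\begin{equation}\label{Ups}
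\Upsilon(k)\ge(1+\tfrac12c|k|^{2n})I,\qquad\Upsilon(k)=I+O(|k|^2)\quad\text{as }k\to0 .
\end{equation}
In the linear theory we write $Z=k\times b$. Then
\begin{equation}\label{lin}
\dot Z=SZ+\Pi k_3\,a-\nu|k|^2k\times a .
\end{equation}
The growth rate $\sigma(k)$ is the largest real part of a Floquet exponent of (\ref{lin}) on $k^\perp$. If $k_3=0$ and $\nu=0$, all solutions are periodic.

Suppose that $k_3\ne0$. Then $Z$ is determined by its horizontal part $z$. For any $\tilde Z=k\times\tilde b$, the third component of the identity $a\times\tilde Z=(a\cdot\tilde b)k$ is $Ja_h\cdot\tilde z=k_3\,a\cdot\tilde b$. Hence $k_3a_h=-JBz$, where the symmetric $2\times2$ matrix $B$ is defined by
\[
\tilde z\cdot Bz=k_3^2\ \tilde b\cdot\Upsilon^{-1}b .
\]
For $\nu=0$, equation (\ref{lin}) is thus the Hamiltonian system
\begin{equation}\label{ham}
\dot z=J\big(Q-\Pi B(t)\big)z .
\end{equation}
The half-turn about $e_3$ preserves $W$ and $E$ and takes $k(t)$ to $k(t+T)$. So $B$ has period $T$. Moreover,
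\[
k_3^2|b|^2=\frac{k_3^2|z|^2+(k_h\cdot z)^2}{|k|^2}=z\cdot Mz,\qquad M=(I+qq^T)^{-1},\qquad q=\frac{Jk_h}{k_3},
\]
and $\dot q=JQq$. From (\ref{Ups}) we obtain
\begin{equation}\label{order}
0<B<M\le I .
\end{equation}
These inequalities are what make the stable interval independent of $W$.

\paragraph{The angle of the amplitude.}
Consider $\dot z=JH(t)z$ with $H$ symmetric and $T$-periodic. Its monodromy matrix $\Pm$ has determinant one. The polar angle of $z$ obeys $\dot\phi=z\cdot Hz/|z|^2$. Let $\Theta=\phi(T)-\phi(0)$, a continuous $\pi$-periodic function of $\phi(0)$. By comparison of scalar equations, $\Theta$ is nondecreasing in $H$, and increases strictly when $H$ does. The real eigendirections of $\Pm$ are those with $\Theta\in\pi\mathbb Z$. This has two consequences.
\begin{itemize}
\item[(A)] If $\Theta$ avoids $\pi\mathbb Z$, the multipliers are distinct and of modulus one. All solutions are then bounded.
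\item[(B)] There is exponential growth if and only if $\min\Theta<j\pi<\max\Theta$ for some integer $j$.
\end{itemize}
To see (B), note that the inequalities give two independent real eigenvectors and exclude $\Pm=\pm I$. Conversely, at an eigendirection with multiplier $\lambda\ne\pm1$, the derivative of $\Theta$ is $\lambda^{-2}-1\ne0$.

\subsection{Inviscid results for nonlinear gradient fluids}

\paragraph{Stability inside the interval.}
For $H=Q$ the monodromy is $-I$ and $\Theta\equiv\pi$. In particular all solutions are bounded when $\Pi=0$. Let $\Theta_0$ belong to the constant matrix $H=Q-\Pi I$.

If $0<\Pi\le1-\gamma$, this matrix is nonnegative. Then (\ref{order}) gives $0\le\Theta_0<\Theta<\pi$ for the system (\ref{ham}).

If $\Pi<0$, the constant system rotates with frequency $\varpi=\sqrt{(1-\Pi)^2-\gamma^2}$. Thus $\Theta_0\le2\pi$ if $\varpi\le2\omega$, and $\Theta_0>2\pi$ otherwise. The condition $\varpi\le2\omega$ is $\Pi\ge\Pi_-$. For $\Pi_-\le\Pi<0$, (\ref{order}) therefore gives $\pi<\Theta<\Theta_0\le2\pi$.

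By (A), every wave is bounded when (\ref{window}) holds.

\paragraph{Instability outside the interval.}
Replace $k$ by $\varepsilon k$. This leaves $M$ unchanged, and $B\to M$ uniformly in $t$ as $\varepsilon\to0$. A multiplier outside the unit circle persists under small perturbations. It is thus enough to find a solution $q(t)$ of $\dot q=JQq$ for which
\begin{equation}\label{long}
\dot z=J(Q-\Pi M)z
\end{equation}
has a growing solution. For $|\Pi-1|<\gamma$ we may take $q=0$. It remains to treat $\Pi\ge1+\gamma$ and $\Pi<\Pi_-$.

Let $\tau=\omega t$ and $G=\diag(\varrho,\varrho^{-1})e^{\tau J}$, where $\varrho^2=(1-\gamma)/\omega$. Then $\dot G=JQG$, $\det G=1$ and $G(t+T)=-G(t)$. Take $q=\sqrt{2m/\omega}\,Ge_1$ with $m\ge0$. We first show that
\begin{equation}\label{noco}
\Pm\ne I\quad\text{for every }m>0 .
\end{equation}
The substitution $z=Gy$ and the identity $G^{-1}J=JG^T$ turn (\ref{long}) into
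\[
NJy_\tau=\Pi y,\qquad N=\omega G^{-1}(I+qq^T)G^{-T}=e^{-\tau J}Qe^{\tau J}+2m\,e_1e_1^T .
\]
Identify $\mathbb R^2$ with $\mathbb C$ and put $\eta=iy_\tau$. The equation becomes
\[
(1+m)\eta+(m+\gamma e^{-2i\tau})\bar\eta=\Pi y .
\]
Suppose that $\Pm=I$. Then every solution satisfies $y(\tau+\pi)=-y(\tau)$. So $\eta=\sum\eta_le^{il\tau}$, summed over odd $l$, with
\begin{equation}\label{rec}
(1+m+\Pi/l)\,\eta_l+m\,\bar\eta_{-l}+\gamma\,\bar\eta_{-l-2}=0 .
\end{equation}
If $\eta_{-1}=0$, the equations with $l=-1,1,-3,3,\dots$ give in turn $\eta_1=\eta_{-3}=\eta_3=\dots=0$. The real-linear map $y\mapsto\eta_{-1}$ is therefore injective, and so it takes the two-dimensional solution space onto $\mathbb C$.

Define a bounded symmetric operator on square-summable real sequences by
\[
(Lr)_l=(1+m+\Pi/l)r_l+mr_{-l}+\gamma r_{-l-2}.
\]
Put $r_l=\operatorname{Re}\eta_l$ and $s_l=\operatorname{sgn}(l)\operatorname{Im}\eta_l$. The indices $l$ and $-l-2$ have opposite signs unless $l=-1$. Hence (\ref{rec}) gives $Lr=0$ and $(Ls)_l=2\gamma s_{-1}\delta_{l,-1}$. It follows that
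\[
0=\langle Lr,s\rangle=\langle r,Ls\rangle=2\gamma\,r_{-1}s_{-1}.
\]
This fails for the solution with $\eta_{-1}=1+i$, which proves (\ref{noco}).

Now follow the continuous function $\min\Theta+\max\Theta$ as $m$ varies. As $m\to\infty$, $M$ tends uniformly to the projection orthogonal to $Ge_1$. The limiting system has the solution $Ge_1$, for which $\Theta=\pi$. No other solution can cross the line spanned by this one, so $0<\Theta<2\pi$ for all of them. Thus
\[
0<\min\Theta+\max\Theta<4\pi\quad\text{for large }m.
\]
At $m=0$ we have $\Theta=\Theta_0$. The sum is then negative if $\Pi\ge1+\gamma$, since $Q-\Pi I$ is nonpositive and nonzero. It exceeds $4\pi$ if $\Pi<\Pi_-$. In either case there is an $m>0$ at which the sum equals $2j\pi$, with $j=0$ or $j=2$. If $\Theta\equiv j\pi$ there, then $\Pm=I$, contrary to (\ref{noco}). Hence $\min\Theta<j\pi<\max\Theta$, and (B) gives exponential growth.

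\paragraph{Nonlinear instability.}
Choose $k$ with $\sigma(k)>0$. The time-$2T$ map of (\ref{Y}) is a smooth diffeomorphism that fixes zero. Its derivative at zero is block diagonal, with $2\times2$ blocks for the harmonics $lk$. The blocks converge as $l\to\infty$, because $\Upsilon(lk)^{-1}\to0$ uniformly in $t$. The spectrum consists of the eigenvalues of the blocks and of their limit, so it is countable. We may therefore choose $\rho>1$ such that the spectrum avoids the circle $|\lambda|=\rho$ and has a point outside it.

For a $C^1$ diffeomorphism of a Banach space with this property, the strong unstable manifold theorem \cite[\S5]{HPS} provides a nonzero point whose $N$th backward iterate is $O(\rho^{-N})$. This is a nonzero CC wave that decays as $t\to-\infty$. Started at the times $-2NT$, it gives arbitrarily small disturbances whose velocity reaches a fixed size.

\begin{theorem}
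Let $W$ be admissible, $0<\gamma<1$ and $\nu=0$. If (\ref{window}) holds, every solution of (\ref{lin}) is bounded, for every $k$. If it fails, then $\sigma(k)>0$ for an open set of wave vectors. In that case (\ref{motion}) also has an exact solution (\ref{ansatz}) with $U\not\equiv0$ and $\|U\|_{H^{2n}}\to0$ exponentially as $t\to-\infty$.
\end{theorem}

As $\gamma\to0$, the interval becomes the known Newtonian range $-\frac32\le\Omega\le-\frac12$. Its ends $\varpi=0$ and $\varpi=2\omega$ are the two conditions identified for a Newtonian fluid in \cite{LP}.

\paragraph{Growth rates for quadratic energies.}
For quadratic $W$, $\Upsilon=1+\sum_j\alpha_j|k|^{2j}$ is a scalar. Then $a$ is parallel to $b$, so $Z\cdot a=0$ and
\begin{equation}\label{enst}
\frac{d}{dt}\ln|Z|=\gamma\sin2\phi\ \frac{|z|^2}{|Z|^2}.
\end{equation}
In particular $\sigma\le\gamma$. Fix $k_3=\kappa\neq0$ and put
\[
f=\Pi/\Upsilon_\kappa,\qquad\Upsilon_\kappa=1+\sum_j\alpha_j\kappa^{2j}.
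\]
The axial wave obeys $\dot z=J(Q-fI)z$. Its growth rate is
\begin{equation}\label{ax}
\sigma_{\rm ax}=\sqrt{\max\{0,\ \gamma^2-(1-f)^2\}};
\end{equation}
compare \cite{LC,FH05}. We show that no oblique wave with the same $\kappa$ grows faster when $\Pi_-\le f\le1$.

We have $0<B=M/\Upsilon\le I/\Upsilon_\kappa$. If $\Pi_-\le f\le1-\gamma$, the comparison above, with $f$ in place of $\Pi$, confines $\Theta$ to $[0,\pi]$ or to $[\pi,2\pi]$. Then $\sigma=0$ by (B).

If $1-\gamma<f\le1$, then $\Theta<\pi$ and
\[
\dot\phi\ge1-f+\gamma\cos2\phi .
\]
An angle at which the right side is positive can only be crossed upward. This holds at every multiple of $\pi$, so $\Theta>-\pi$. A growing Floquet solution therefore has $\Theta=0$, and its angle is periodic. A periodic function cannot take a value that can only be crossed upward. Hence $\gamma\cos2\phi\le-(1-f)\le0$ at all times, and so $\gamma|\sin2\phi|\le\sigma_{\rm ax}$. Equation (\ref{enst}) now gives $\sigma\le\sigma_{\rm ax}$.

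For $\Pi>0$, $f$ takes every value in $(0,\Pi)$ as $\kappa$ varies. Together with $\sigma\le\gamma$, this determines the supremum over all $k$.

\paragraph{Growth faster than the strain.}
Let $W=\tr g(e)$ and $k=\kappa e_3$. The eigenvalues of $E$ are $\pm\gamma$ and $0$. By (\ref{DK}), $\Upsilon$ has eigenvectors $(1,\pm1)$ and eigenvalues
\[
\Upsilon_\pm=1+\tfrac12\kappa^2g_\pm,\qquad g_\pm=\frac{g'(\pm\gamma)-g'(0)}{\pm\gamma}.
\]
The numbers $g_\pm$ are the means of $g''$ over $[0,\gamma]$ and $[-\gamma,0]$, so any two positive values can occur. Put
\[
h=\tfrac12(\Upsilon_+^{-1}+\Upsilon_-^{-1}),\qquad d=\tfrac12(\Upsilon_+^{-1}-\Upsilon_-^{-1}),\qquad\mu=\nu\kappa^2,
\]
where viscosity is kept for later use. Equation (\ref{lin}) reads $\dot b=QJb-(\Pi J+\mu)\Upsilon^{-1}b$. Its exponents are
\begin{equation}\label{aniso}
-\mu h\pm\sqrt{(\gamma+\mu d)^2+\Pi^2d^2-(1-\Pi h)^2}.
\end{equation}
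If $\nu=0$ and $\Pi>1$, choose $\kappa$ so that $\Pi h=1$. Then $\sigma=\sqrt{\gamma^2+\Pi^2d^2}$. We collect these results.

\begin{theorem}
Let $\nu=0$, and let $W$ be quadratic, of any order. If $\Pi_-\le f\le1$, the largest growth rate among all waves with $k_3=\kappa$ is (\ref{ax}). Over all wave vectors,
\[
\sup_k\sigma(k)=\begin{cases}0,&\Pi_-\le\Pi\le1-\gamma,\\ \sqrt{\gamma^2-(1-\Pi)^2},&1-\gamma\le\Pi\le1,\\ \gamma,&\Pi\ge1.\end{cases}
\]
In contrast, if $W=\tr g(e)$ with $g_+\ne g_-$, then $\sup_k\sigma(k)>\gamma$ for every $\Pi>1$.
\end{theorem}

For $n=2$, it was observed numerically in \cite{FH} that the growth rate, maximized over eccentricity and direction, reaches one on the line $\alpha_1\beta^2+\alpha_2\beta^4=1+2\Omega$ and decays slowly beyond it. There the wave number $\beta=|k(0)|$ is held fixed. Theorem 3 gives the exact law when the conserved wave number $\kappa$ is held fixed instead. The line is $f=1$, and for $0\le f\le1$ the supremum over $\gamma$ and $k_h$ is $\sqrt{f(2-f)}$.

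\paragraph{Saturation at finite amplitude.}
For quadratic $W$ equation (\ref{Z}) is linear, and an unstable wave grows exponentially forever. Suppose instead that
\begin{equation}\label{super}
W\ge c|e|^p-C\quad\text{for some }p>2 .
\end{equation}
The linear terms removed from $w$ have zero integral over a period, and convexity gives $\sum_j w_j\cdot\xi_j\ge w$. Therefore
\[
c'\|U'\|_{L^p}^p-C\le\int w\,d\psi\le(V,U)\le C\|V\|\,\|U'\|_{L^p}.
\]
The constants are uniform in time, since $k$ is periodic. It follows that
\begin{equation}\label{sub}
\max_\psi|U|\le C\|U'\|_{L^p}\le C(1+\|V\|)^{1/(p-1)} .
\end{equation}
The matrix $F=e^{tS}$ is also periodic, so $\|Y\|$ and $\|V\|$ are comparable. Equation (\ref{Y}) gives $\|\dot Y\|\le C(1+\|Y\|)^{1/(p-1)}$. Hence $\|V\|\le C(1+|t|)^{(p-1)/(p-2)}$, and (\ref{sub}) bounds the velocity.

Axial waves have a conserved quantity. Let $\mathcal E(U)=\frac12\|U\|^2+\int w\,d\psi$, and let $\mathcal E^*(V)=(V,U)-\mathcal E(U)$ with $U=\Phi^{-1}(V)$ be its Legendre transform. The gradient of $\mathcal E^*$ is $U$. With $\tilde Q=\diag(1-\gamma,1+\gamma)$, equation (\ref{Z}) becomes
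\[
\partial_tV=J(\tilde QV-\Pi U)=J\nabla\mathcal H,\qquad\mathcal H(V)=\tfrac12(V,\tilde QV)-\Pi\,\mathcal E^*(V).
\]
Thus $\mathcal H$ is conserved. By (\ref{sub}), $0\le\mathcal E^*\le C(1+\|V\|)^{p/(p-1)}$, and the exponent is less than two. So $\mathcal H\to\infty$ as $\|V\|\to\infty$. This bounds $V$ in $L^2$, and hence $U$ in $H^{2n}$, for all time.

Suppose that $\tilde Q-\Pi\Upsilon(\kappa e_3)^{-1}$ has a negative eigenvalue. This holds whenever the axial wave is linearly unstable, because the determinant is then negative. By (\ref{Ups}) it also holds for small $\kappa$ whenever $\Pi>1-\gamma$. The second variation at zero then shows that $\inf\mathcal H<0$.

The compactness argument of Section 3 shows that $\mathcal E^*$ is continuous along weakly convergent sequences. Every minimizing sequence therefore has a subsequence that converges weakly to a minimizer. Along it $(V,\tilde QV)$ converges to its value at that minimizer, so the convergence is strong. The minimizers are nonzero steady waves. Their set is Lyapunov stable, by the argument of Cazenave and Lions \cite{CL}: otherwise, conservation of $\mathcal H$ would produce a minimizing sequence that stays a fixed distance from it.

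Finally, a nonzero steady axial wave satisfies $(1-\gamma)\|V\|^2\le\Pi\,(U,V)$. From (\ref{Phi}) we have $(U,V)>\|U\|^2$, which implies $0<(U,V)<\|V\|^2$. So such a wave requires $\Pi>1-\gamma$.

\begin{theorem}
Let $\nu=0$, and let $W$ be admissible and satisfy (\ref{super}). Every CC wave on the elliptical flow obeys
\[
\max_\psi|U(\psi,t)|\le C(1+|t|)^{1/(p-2)},
\]
with $C$ depending on the wave. Every axial wave is bounded in $H^{2n}$ for all time. Nonzero steady axial waves exist, for some $\kappa$, if and only if $\Pi>1-\gamma$. For each linearly unstable axial wave number there is a nonempty set of them that is Lyapunov stable, in the norm $\|V\|$, among axial waves of that period.
\end{theorem}

\subsection{Viscous results for nonlinear gradient fluids}

The proof of instability outside (\ref{window}) needs two additions when $\nu>0$. First, under $k\to\varepsilon k$ the viscous term changes the coefficients of (\ref{ham}) by $O(\varepsilon^2)$. The limit is again (\ref{long}). Second, the blocks of the linearized period map still converge, since $l^2\Upsilon(lk)^{-1}$ converges uniformly in $t$. Indeed, its limit is zero for $n\ge2$ by (\ref{Ups}). For $n=1$ we have $\Upsilon(lk)=I+l^2(\Upsilon(k)-I)$, and the limit is $(\Upsilon(k)-I)^{-1}$. So any linear instability again yields a nonlinear one.

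For quadratic $W$ the viscous term in (\ref{lin}) is a scalar multiple of $Z$. It multiplies each inviscid solution by $\exp(-\nu\int|k|^2\Upsilon^{-1}dt)$. For $n=1$ the quotient $|k|^2/\Upsilon$ increases with $|k|$. The axial wave is then the least damped among those with $k_3=\kappa$, and Theorem 3 gives the exact threshold.

For other energies the viscous term need not be a scalar. Take $\Pi=0$, which lies inside (\ref{window}), and put $r=d/h$ and $s=\mu h$ in (\ref{aniso}). There is growth when $(\gamma+rs)^2-s^2>1$. At $s=\gamma r/(1-r^2)$ the left side equals $\gamma^2/(1-r^2)$. Thus some $\nu>0$ gives growth as soon as $r>\sqrt{1-\gamma^2}$. As $\kappa\to\infty$, $r$ tends to $(g_--g_+)/(g_-+g_+)$, which can be arbitrarily close to one. The scaling $(g,\kappa^2,\nu)\to(\varepsilon g,\kappa^2/\varepsilon,\varepsilon\nu)$ leaves (\ref{aniso}) unchanged, so any positive viscosity can be reached.

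\begin{theorem}
Let $0<\gamma<1$ and $\nu>0$.
\begin{itemize}
\item[(a)] If (\ref{window}) fails, both instability statements of Theorem 2 hold for every admissible $W$.
\item[(b)] If (\ref{window}) holds and $W$ is quadratic, then $\sigma(k)<0$ for all $k\neq0$.
\item[(c)] Let $W=\alpha_1|e|^2$ and $1-\gamma<f\le1$. A wave with $k_3=\kappa$ and $\sigma>0$ exists if and only if
\[
\nu<\kappa^{-2}\sqrt{\gamma^2\Upsilon_\kappa^2-(\Upsilon_\kappa-\Pi)^2}.
\]
\item[(d)] There is an admissible $W$ for which the flow with $\Pi=0$ is linearly and nonlinearly unstable, although it is linearly stable without viscosity.
\end{itemize}
\end{theorem}

\section{Conclusions}

The CC construction does not require a linear relation between momentum and velocity. With an evolving wave profile, it gives global exact solutions for every admissible energy.

The inviscid threshold for elliptic instability is the same for all these fluids, at every eccentricity. Convexity makes the response $B$ of each wave weaker than the Newtonian response $M$, and long waves recover the Newtonian value. The constitutive law instead controls what happens beyond the threshold and how viscosity acts. For quadratic energies the growth rate is at most the strain rate, growth continues indefinitely, and viscosity damps. Each of these three properties fails for suitable convex energies.

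All the results concern plane-wave disturbances, and the stability in Theorem 2 is linear stability of each wave. We have not found a closed form for the maximum growth rate when $\Pi<\Pi_-$. We also do not know whether oblique waves remain bounded under (\ref{super}), as axial waves do.

\begin{thebibliography}{99}
\bibitem{Pier} R.~T. Pierrehumbert, Phys. Rev. Lett. \textbf{57} (1986) 2157.
\bibitem{Bayly} B.~J. Bayly, Phys. Rev. Lett. \textbf{57} (1986) 2160.
\bibitem{Wal} F. Waleffe, Phys. Fluids A \textbf{2} (1990) 76.
\bibitem{Kers} R.~R. Kerswell, Annu. Rev. Fluid Mech. \textbf{34} (2002) 83.
\bibitem{CC} A.~D.~D. Craik and W.~O. Criminale, Proc. R. Soc. Lond. A \textbf{406} (1986) 13.
\bibitem{Craik} A.~D.~D. Craik, J. Fluid Mech. \textbf{198} (1989) 275.
\bibitem{LC} S. Leblanc and C. Cambon, Phys. Fluids \textbf{9} (1997) 1307.
\bibitem{LP} G. Lesur and J.~C.~B. Papaloizou, On the stability of elliptical vortices in accretion discs, arXiv:0903.1720.
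\bibitem{FH} B.~R. Fabijonas and D.~D. Holm, Euler-Poincar\'e formulation and elliptic instability for $n^{th}$-gradient fluids, arXiv:nlin/0405051.
\bibitem{FH03} B.~R. Fabijonas and D.~D. Holm, Mean effects of turbulence on elliptic instability in fluids, arXiv:nlin/0208027.
\bibitem{FH04} B.~R. Fabijonas and D.~D. Holm, Phys. Fluids \textbf{16} (2004) 853.
\bibitem{FH05} B.~R. Fabijonas and D.~D. Holm, Elliptic instability in the Lagrangian-averaged Euler-Boussinesq-alpha equations, arXiv:nlin/0410006.
\bibitem{YS} V.~A. Yakubovich and V.~M. Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, 1966.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997, Chapter V.
\bibitem{EM} D.~G. Ebin and J. Marsden, Ann. of Math. \textbf{92} (1970) 102.
\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
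\bibitem{CL} T. Cazenave and P.-L. Lions, Comm. Math. Phys. \textbf{85} (1982) 549.
\end{thebibliography}
\end{document}
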